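# Single-Sample Prophet Matching via Three Coin Flips

Claude

*Autonomous unpublished manuscript*

**Abstract.** Caramanis et al. (SODA 2022) proved that vertex prices taken from a greedy matching on one sample per edge are 16-competitive for matching in general graphs with adversarial edge arrivals. We give a short proof for the same algorithm. With probability at least $1/8$, each edge of an optimal matching is charged to a vertex of its own, which the algorithm matches at no smaller weight. The proof uses neither the total weight nor the approximation ratio of the greedy matching. It also holds against a stronger prophet, who may take the larger of the sample and the reward on every edge. The same lemma recovers their bounds for vertex arrivals, truthful matching and transversal matroids, and improves the bound for their budget-additive algorithm from 24 to 16.

## 1 Introduction

A prophet inequality compares an online algorithm, which must accept or reject independent random rewards as they appear, with a prophet who sees them all. The algorithm is *$\alpha$-competitive* if its expected reward is at least a $1/\alpha$ fraction of the prophet's. When one reward may be chosen and the distributions are known, the optimal ratio is 2 [9].

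Azar, Kleinberg and Weinberg [2] asked what can be done with just one sample from each distribution. For a single choice nothing is lost, as Rubinstein, Wang and Weinberg [10] showed. For matchings, Caramanis et al. [3] studied a natural rule: run greedy on the samples and use the resulting weights as vertex prices. They proved that this rule is 16-competitive in general graphs with edge arrivals, even against an *almighty* adversary, who sees all samples and rewards before choosing the order. Our purpose is to give a simpler proof of this theorem.

### 1.1 A Direct Charging Argument

The proof in [3] constructs an offline simulation and shows that it is equivalent to the algorithm. It then compares five quantities in turn: the optimum, the greedy matching on the samples, the heaviest price-feasible edge at each vertex, the *safe* edges among those, and the output. Safety is bounded by a case analysis, and the last comparison partitions both the output and the vertex set.

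We go from the optimum to the output in one step. Sort all samples and rewards together, and fix an optimal edge $e$. Consider the first number in the list that lies on an edge touching $e$ and that greedy has not yet ruled out. If three coin flips go well, this edge is the only price-feasible one at one endpoint and the lightest at the other. The second endpoint is then matched under every arrival order, and it identifies $e$.

**What is borrowed.** The algorithms are those of [3]. Greedy prices, and the idea of revealing the sample in decreasing order, go back to Korula and Pál [8]. Drawing two values and letting a coin choose the sample comes from [10]. Our three-coin event is essentially the safe-edge event of [3], and is close to the *qualifying* edges of Kaplan, Naori and Raz [7]. Forcing one endpoint of an edge to be matched by denying the other any alternative is a familiar device; see, for example, [6].

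**What is new.** We start the argument at an optimal edge and charge it injectively to a matched vertex. This removes the intermediate comparisons, the approximation guarantee of greedy, and the partition of the output. We also isolate three properties of the sorted list that replace the simulations and the case analysis. As a result, one probabilistic lemma covers all the settings below.

| Setting | Bound in [3] | This paper, same algorithm |
|---|---|---|
| General matching, edge arrivals | 16 | 16 (Theorem 2.4) |
| Bipartite matching, vertex arrivals | 8 | 8 (Theorem 3.2) |
| Truthful bipartite matching | 16 | 16 (Theorem 3.3) |
| Transversal matroids | 8 | 8 (Theorem 3.4) |
| Budget-additive buyers | 24 | 16 (Theorem 4.1) |

All of our bounds hold against the almighty adversary and the stronger prophet, and are *pointwise* in the sense of [3]. Section 2 is the complete proof of the main theorem. No proof relies on an outside result.

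### 1.2 Further Related Work

Better constants are known for other algorithms, and we do not improve on them. Kaplan, Naori and Raz [7] obtain 11.66 for edge arrivals and 5.83 for vertex arrivals by using only a random part of the samples and rewards. Their proof combines a coloring process on a directed line graph, a bound for greedy on random subgraphs, and a reduction from order-oblivious secretary algorithms.

Dütting et al. [5] gave a constant ratio for XOS buyers, a class that contains budget-additive buyers, and Chawla and Dang [4] improved it to $6\sqrt3$. Abdi et al. [1] obtain the optimal ratio 2 for all matroids when the arrival order is fixed in advance.

## 2 Edge Arrivals in General Graphs

Let $(V,E)$ be a finite graph without loops; parallel edges are allowed. Each edge $e$ has a nonnegative *sample* $s_e$ and *reward* $r_e$, both drawn from an unknown distribution $D_e$. All draws are independent. The samples are given in advance, and the rewards arrive in adversarial order. As in [3], ties are broken uniformly at random: each draw carries an independent uniform tag, which decides comparisons between equal numbers.

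> **Algorithm 1** ([3]).
> 1. Scan the edges by decreasing sample, adding an edge to $M_S$ whenever both endpoints are uncovered.
> 2. Let the price $p_v$ be the sample of the edge of $M_S$ at $v$. An uncovered vertex has price 0, which every reward beats.
> 3. Call an edge *eligible* if its reward beats the prices of both endpoints. Add an arriving edge to $M$ if it is eligible and both endpoints are unmatched in $M$.

We write $w(M)$ for the total reward of $M$.

**The sorted list.** Condition on the unordered pair $\{s_e,r_e\}$ of every edge, tags included. We call these $2|E|$ draws *values*, and the two values of an edge *partners*. The larger partner $a_e$ is the *upper* value, and the other is the *lower* value. What remains random is one independent fair coin per edge, which *labels* one partner as the sample and the other as the reward.

From now on, probabilities refer to these coins. Let $\mathsf{OPT}(a)$ be the maximum weight of a matching under the weights $a_e$. Since $r_e\le a_e$, it is at least the prophet's reward.

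**Definition 2.1.** A vertex is *closed at* a value $x$ if it is covered by an edge of $M_S$ whose sample is larger than $x$. A value $x$ is *live* if neither endpoint of its edge is closed at $x$. A live value *claims* both endpoints.

Thus the live samples are exactly those of the edges of $M_S$, and the live rewards are exactly those of the eligible edges.

**Observation 2.2.**

- (a) Whether $x$ is live, and what it claims, is determined by the labels of the values larger than $x$.
- (b) A live lower value is a sample.
- (c) A vertex claimed by a live sample is claimed by no smaller live value.

*Proof.* Parts (a) and (c) hold because greedy scans downward and closed vertices stay closed. If a lower value is live, then so is its partner. That partner cannot be the sample, by (c). This gives (b). ∎

**Correctness and competitive analysis.** Whatever the arrival order, $M$ is a maximal matching among the eligible edges. We use nothing else about it. The following lemma depends only on (a)–(c).

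**Lemma 2.3.** *Let $x$ be an upper value. Fix labels for all larger values under which $x$ is live, and let $U$ be a set of vertices that $x$ claims. With conditional probability at least $2^{-1-|U|}$, the value $x$ is a reward and no smaller live reward claims a vertex of $U$.*

*Proof.* Reveal the remaining labels in decreasing order. The coin of $x$ is still unseen, so $x$ is a reward with probability $1/2$.

Call a later value a *threat* if it is live and claims a vertex of $U$. By (a), we recognize a threat before seeing its label. Given everything revealed so far, it is a sample with probability at least $1/2$: an upper value has an unseen coin, and a lower value is a sample by (b). So with probability at least $2^{-|U|}$, the first $|U|$ threats (or all of them, if there are fewer) are samples. By (c), each of these uses up a new vertex of $U$, so there is no further threat. ∎

**Theorem 2.4.** *Against an almighty adversary, Algorithm 1 satisfies $16\,\mathbb E[w(M)]\ge\mathsf{OPT}(a)$ for every choice of values. Hence, averaging over the values, it is 16-competitive.*

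*Proof.* Fix a matching $M^*$ attaining $\mathsf{OPT}(a)$. For $e\in M^*$, let $x_e$ be the largest live value that claims an endpoint of $e$. It exists and satisfies $x_e\ge a_e$, because either $a_e$ is live or a larger live sample has claimed an endpoint of $e$. It is an upper value, because the partner of a live lower value is live.

Write the edge of $x_e$ as $\{v,u\}$ with $v\in e$. Call $e$ *lucky* if $x_e$ is a reward and no smaller live reward claims $v$ or $u$. For each value $x$, the event $x_e=x$ is determined by the labels of the values larger than $x$. Lemma 2.3 with $U=\{v,u\}$ therefore gives
$$\Pr[e\text{ is lucky}]\ge 1/8 .$$

Suppose $e$ is lucky. Then $\{v,u\}$ is the only eligible edge at $v$: none is heavier by the choice of $x_e$, and none is lighter by luck. By maximality, $M$ matches $u$. Also by luck, $\{v,u\}$ is the lightest eligible edge at $u$. So the edge of $M$ at $u$ has reward at least $x_e\ge a_e$.

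Charge $e$ to $u$. No vertex is charged twice, since $u$ determines its lightest eligible edge, hence $v$, hence the edge of $M^*$ at $v$. Each edge of $M$ has two endpoints, so
$$2\,w(M)\ \ge\sum_{e\in M^*\text{ lucky}}a_e .$$
Taking expectations gives $2\,\mathbb E[w(M)]\ge\mathsf{OPT}(a)/8$. ∎

**Remark 2.5.** All three coins can matter. Take a path with three edges. Give the middle edge the values $\{1,0\}$ and each outer edge the values $\{\varepsilon,0\}$, and let the outer edges arrive first. The middle edge is accepted exactly when $1$ is a reward and both copies of $\varepsilon$ are samples, which has probability $1/8$. So against $\mathsf{OPT}(a)$, the ratio of Algorithm 1 lies between 8 and 16.

## 3 Vertex Arrivals in Bipartite Graphs

Now the vertices are buyers and items. Buyers arrive in adversarial order, and each reveals all of her rewards on arrival. Since only the item needs protection, two coins suffice. We state this in a form that also serves in Section 4.

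**Lemma 3.1.** *Suppose that (a)–(c) hold, that each live value claims exactly one item, and that an item is assigned only for a live reward that claims it. Let $T$ be a random set of live upper values, with sum $w(T)$, such that*

1. *whether $x\in T$ is determined by the labels of the values larger than $x$, and*
2. *the item of every reward in $T$ is eventually assigned to some buyer.*

*Then $4\,\mathbb E[w(M)]\ge\mathbb E[w(T)]$.*

*Proof.* Call $x\in T$ *lucky* if it is a reward and no smaller live reward claims its item. By Lemma 2.3 with $|U|=1$, the lucky values have expected sum at least $\mathbb E[w(T)]/4$. They claim distinct items, and the item of a lucky $x$ is assigned for a reward of at least $x$. ∎

### 3.1 Main Algorithm and Analysis

The algorithm of [3] computes prices as in Algorithm 1. An arriving buyer proposes along her heaviest eligible edge, if she has one, and receives the item if it is still unassigned.

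**Theorem 3.2.** *This algorithm satisfies $8\,\mathbb E[w(M)]\ge\mathsf{OPT}(a)$.*

*Proof.* Let $q_b$ be the largest live value of buyer $b$, or 0 if she has none. Let $T$ consist of these largest live values. They are upper values, and condition 1 follows from (a). If $q_b$ is a reward, then $b$ proposes to its item, which gives condition 2.

Every edge $e=\{b,i\}$ satisfies $a_e\le q_b+p_i$. Indeed, if $i$ is closed at $a_e$, then $p_i\ge a_e$. Otherwise, either $a_e$ is live or $b$ has a larger live sample, so $q_b\ge a_e$. Moreover $\sum_i p_i\le\sum_b q_b$, since each sample in $M_S$ is a live value of a different buyer. Hence $\mathsf{OPT}(a)\le 2\,w(T)$, and Lemma 3.1 applies. ∎

### 3.2 A Truthful Mechanism

The mechanism of [3] offers buyer $b$ each unassigned neighboring item $i$ at price $\max\{p_b,p_i\}$. She receives a utility-maximizing item among those whose price she beats, if there is one.

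**Theorem 3.3.** *This mechanism is truthful and satisfies $16\,\mathbb E[w(M)]\ge\mathsf{OPT}(a)$.*

*Proof.* A buyer's report affects neither her menu nor its prices, and she gets a best option. She stays unmatched only if none of her eligible edges leads to an unassigned item. So $M$ is a maximal matching among the eligible edges, and the proof of Theorem 2.4 applies. ∎

### 3.3 Transversal Matroids

Here each buyer has one sample and one reward, shared by all of her edges, so there is one coin per buyer. Fix an order on the items. Greedy scans the buyers by decreasing sample and gives each her first uncovered neighbor, if any. Prices are defined as before. In the algorithm of [3], an arriving buyer $b$ proposes to her first neighbor $i$ for which $r_b$ beats $p_b$ and $p_i$, and receives it if it is unassigned.

**Theorem 3.4.** *This algorithm satisfies $8\,\mathbb E[w(M)]\ge\mathsf{OPT}(a)$.*

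*Proof.* Call a value $x$ of $b$ *live* if $b$ is not closed at $x$ and has a neighbor that is not closed at $x$. It claims $b$ and the first such neighbor. The live samples form $M_S$, and the live rewards are the proposals. The proofs of Observation 2.2 and Theorem 3.2 now apply unchanged, with $a_e$ the upper value of the buyer of $e$. ∎

## 4 Budget-Additive Auctions

Buyer $b$ has a known budget $C_b$ and values a bundle $J$ at $\min\{C_b,\sum_{i\in J}r_{bi}\}$. Each buyer–item pair has its own independent sample and reward. We truncate both at $C_b$, which changes no valuation. Now $\mathsf{OPT}(a)$ is the optimal welfare under the upper values $a_{bi}$.

The algorithm of [3] first scans the samples in decreasing order. This greedy phase skips $s_{bi}$ if $i$ is taken or $b$ is blocked. Otherwise, it gives $i$ to $b$ if $s_{bi}$ fits in her remaining budget, and blocks $b$ permanently if it does not. Let $p_i$ be the sample for which $i$ is taken, or 0 if it is never taken.

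Say that $i$ is *open at* $x$ if it is not taken for a sample larger than $x$. A value $x$ of the pair $(b,i)$ is *live* if, after the samples larger than $x$ have been processed, $i$ is open, $b$ is unblocked, and $x$ fits in her remaining budget. It claims $i$.

In the online phase, each buyer starts with her full budget and goes through her live rewards in decreasing order. She receives each item that is unassigned and whose reward still fits. Budgets are never exceeded, so the welfare is the sum $w(M)$ of the assigned rewards.

**Theorem 4.1.** *This algorithm satisfies $16\,\mathbb E[w(M)]\ge\mathsf{OPT}(a)$.*

*Proof.* Properties (a) and (c) are immediate. For (b), suppose a lower value is live. At its partner, the item was open and the buyer unblocked. Had the partner been the sample, greedy would have taken the item or blocked the buyer, a contradiction.

Let $X_b$ be the set of upper values $a_{bi}$ such that $i$ is open at $a_{bi}$. Since taken items stay taken,
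$$\text{if $i$ is open at either value of the pair $(b,i)$, then } a_{bi}\in X_b. \tag{$*$}$$
Let $T_b$ be the longest prefix of $X_b$, in decreasing order, whose sum is at most $C_b$. Put $T=\bigcup_b T_b$. Condition 1 of Lemma 3.1 holds by construction.

Take $x\in T_b$. The members of $X_b$ larger than $x$ sum to at most $C_b-x$. By $(*)$, the same bound holds for the samples of $b$ that are larger than $x$ and had an open item. So $b$ is unblocked and has room for $x$, which means that $x$ is live. By $(*)$ again, the bound also holds for the live rewards of $b$ larger than $x$. So if $x$ is a reward, it fits in her online budget, and its item goes to her or to an earlier buyer. This is condition 2.

It remains to show that $\mathsf{OPT}(a)\le4\,w(T)$. Put $z_b=\min\{C_b,w(X_b)\}$. Then $z_b\le2\,w(T_b)$. This is clear if $T_b=X_b$. Otherwise $T_b$ is nonempty, and the first omitted value $y$ satisfies $C_b-w(T_b)<y\le w(T_b)$.

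By $(*)$, greedy gives $b$ a total of at most $z_b$, so $\sum_i p_i\le\sum_b z_b$. Finally, each $a_{bi}$ either lies in $X_b$ or is at most $p_i$. Under the upper values, a bundle $J$ is therefore worth at most $z_b+\sum_{i\in J}p_i$ to $b$. Summing over an optimal allocation,
$$\mathsf{OPT}(a)\le\sum_b z_b+\sum_i p_i\le2\sum_b z_b\le4\,w(T).$$
Lemma 3.1 completes the proof. ∎
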